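# Coherent topoi are Kan injective: a proof by the Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that coherent topoi are right Kan injective with respect to flat embeddings. The proof works with direct images, where the universal property is an instance of the Yoneda lemma. It uses no coherent objects, no pretopoi, no classification of geometric morphisms and no density argument. The same construction shows that every topos embeds flatly in a coherent one. This gives a converse: the Kan injectives are exactly the retracts of coherent topoi.

## 1. Introduction

### The theorem

*Topos* means Grothendieck topos, and *lex* means preserving finite limits.

A topos is *coherent* if it is equivalent to $\mathrm{Sh}(C,J)$, where $C$ is a small category with finite limits and $J$ is a pretopology whose covering families are finite [MM, IX.11]. A small pretopos with its coherent topology is one such site.

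A geometric morphism $i\colon\mathcal F\to\mathcal G$ is an *embedding* if $i_*$ is fully faithful. It is *flat* if $i_*$ preserves finite coproducts and regular epimorphisms [D, Def. 1.1.1].

As in [D], a 2-cell $f\Rightarrow g$ is a natural transformation $f^*\Rightarrow g^*$. Taking mates, this is the same as a natural transformation $g_*\Rightarrow f_*$. We write $\mathrm{Hom}(f,g)$ for the set of 2-cells.

A topos $\mathcal E$ is *right Kan injective* with respect to $i$ if the functor
$$(-)\circ i\colon \mathsf{Topoi}(\mathcal G,\mathcal E)\to\mathsf{Topoi}(\mathcal F,\mathcal E)$$
has a right adjoint with invertible counit. Explicitly, for each $x\colon\mathcal F\to\mathcal E$ there must be a morphism $h\colon\mathcal G\to\mathcal E$ and an invertible 2-cell $\varepsilon\colon hi\Rightarrow x$ such that
$$\mathrm{Hom}(t,h)\longrightarrow \mathrm{Hom}(ti,x),\qquad \alpha\longmapsto\varepsilon\circ\alpha i \tag{1}$$
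is bijective for every $t\colon\mathcal G\to\mathcal E$. The pair $(h,\varepsilon)$ is the *right Kan extension* of $x$ along $i$.

**Theorem 1** (Di Liberti; Di Liberti–Ye). *Coherent topoi are right Kan injective with respect to flat embeddings.*

### Previous proofs

Injectivity of coherent locales is Joyal's lemma [J2, III.1.11]. Johnstone [J1] treated presheaf topoi on categories with finite limits. Mac Lane and Moerdijk [MM, IX.11] extended morphisms into a coherent topos along $\mathrm{Sh}(B)\to\mathrm{Sh}(\mathrm{Stone}\,B)$, for $B$ a complete Boolean algebra. They did not establish a universal property.

Di Liberti first proved Theorem 1 assuming that $i_*$ preserves all finite colimits [D, Thm. 1.3.1]. The full statement is due to Di Liberti and Ye [DY, 4.4.3]. The simplest proof I know of is the adaptation of their argument in the revised version of [D, Thm. 1.3.4]. It constructs the inverse image $h^*$, and it is short because it relies on three results.

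- **(a)** The coherent objects of $\mathcal E$ form an essentially small pretopos, their inclusion is a pretopos morphism, and $\mathcal E$ is the topos of sheaves on them [SGA4, VI; J3, D3.3].
- **(b)** For a pretopos morphism from the coherent objects into a topos, the left Kan extension to $\mathcal E$ is lex and cocontinuous, and restricts back to the given functor.
- **(c)** By density, transformations between inverse image functors correspond bijectively to transformations between their restrictions to coherent objects.

One can avoid (a) by running that argument on the site used in [MM]. The site versions of (b) and (c) are then still needed. Together they are the classification of geometric morphisms into $\mathrm{Sh}(C,J)$.

### What is new

Section 2 proves Theorem 1 without citing any of these results. The idea is that each component $X\mapsto(x_*X)(c)$ of the direct image is a *representable* functor. To extend a representable functor along $i_*$, one applies $i_*$ to the representing object. Both sides of (1) then become the same set, by the Yoneda lemma.

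This removes (a) and (c). It also removes the last clause of (b), because we never need to identify $h^*$ on any object. What remains is to check that the extended functor is a direct image, and we do this in full. Besides the Yoneda lemma, the proof uses only the following facts.

- **(F1)** Sheafification $a$ is a lex left adjoint to the inclusion of sheaves in presheaves. Limits of sheaves are computed pointwise.
- **(F2)** In a topos, coproducts are stable under pullback, and every epimorphism is the coequaliser of its kernel pair.
- **(F3)** Filtered colimits of sets commute with finite limits.

The saving is in the total argument. The proof in [D] is brief once (a)–(c) are granted, whereas the proof below is complete as it stands.

Some ingredients are old. The extension is unique up to isomorphism, so its formula agrees with those in [J1], [MM] and [D]. Steps 1 and 2 are the classical way of obtaining a geometric morphism from a lex cover-preserving functor [SGA4, I.5 and III.1]. Direct images also appear in [D, Thm. 1.3.1]. There the extension is computed as a colimit, and the stronger hypothesis on $i_*$ is needed to make that colimit filtered.

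Section 3 proves a converse, which to my knowledge is new. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Let $\mathcal E=\mathrm{Sh}(C,J)$ as above. Let $i\colon\mathcal F\to\mathcal G$ be a flat embedding and $x\colon\mathcal F\to\mathcal E$ a geometric morphism. With $y$ the Yoneda embedding, put
$$M=x^*ay\colon C\to\mathcal F,\qquad N=i_*M\colon C\to\mathcal G.$$
Both functors are lex. By adjunction and the Yoneda lemma we may identify
$$(x_*X)(c)=\mathcal F(Mc,X).$$
Define a functor $h_*$ from $\mathcal G$ to presheaves on $C$, and a transformation $\eta\colon x_*\Rightarrow h_*i_*$, by
$$(h_*Y)(c)=\mathcal G(Nc,Y),\qquad \eta(f)=i_*f. \tag{2}$$
Since $i_*$ is fully faithful, $\eta$ is invertible.

**Step 1: each $h_*Y$ is a sheaf.** Let $(c_k\to c)_k$ be a covering family. Since $x_*X$ is a sheaf for every $X$, the map $\coprod_k Mc_k\to Mc$ is epic. The family is finite and $i$ is flat, so $\coprod_k Nc_k\to Nc$ is epic. By (F2), and because $N$ is lex,
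$$\coprod_{k,l}N(c_k\times_c c_l)\rightrightarrows\coprod_k Nc_k\to Nc$$
is a coequaliser. Applying $\mathcal G(-,Y)$ gives the sheaf condition.

**Step 2: $h_*\colon\mathcal G\to\mathcal E$ has a lex left adjoint.** Write $\mathcal G$ as the category of sheaves on a small site $D$. For $P\in\mathcal E$, define a presheaf on $D$ by
$$(P\otimes N)(d)=\Big(\coprod_{c\in C}P(c)\times (Nc)(d)\Big)\Big/\sim,$$
where $\sim$ is generated by $(P(v)p,\,s)\sim(p,\,N(v)s)$ for arrows $v$ of $C$. By currying, maps $P\otimes N\to Y$ correspond naturally to maps $P\to h_*Y$. So $h^*=a(-\otimes N)$ is left adjoint to $h_*$.

For fixed $d$, the displayed quotient is the colimit of $(c,s)\mapsto P(c)$ over the opposite of the category of elements of $c\mapsto(Nc)(d)$. This last functor is lex, so its category of elements has finite limits, and the colimit is filtered. By (F3) and (F1), $h^*$ is lex.

We therefore have a geometric morphism $h\colon\mathcal G\to\mathcal E$, and $\eta$ is the mate of an invertible 2-cell $\varepsilon\colon hi\Rightarrow x$.

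**Step 3: the universal property.** Let $T\colon\mathcal G\to\mathcal E$ be any functor. The Yoneda lemma, applied to $\mathcal G(Nc,-)$ and to $\mathcal F(Mc,-)$, gives
$$\mathrm{Nat}(h_*,T)\;\cong\;\int_{c}T(Nc)(c)\;=\;\int_c (Ti_*)(Mc)(c)\;\cong\;\mathrm{Nat}(x_*,Ti_*).$$
The first bijection evaluates at the identities $1_{Nc}$, and the inverse of the second evaluates at the identities $1_{Mc}$. Since $\eta(1_{Mc})=1_{Nc}$, the composite is $\gamma\mapsto\gamma i_*\circ\eta$. For $T=t_*$, this is the map (1) written in terms of direct images. ∎

**Remark.** Flatness was used once, in Step 1. The embedding hypothesis was used once, to invert $\eta$. Since $T$ is arbitrary, Step 3 also shows that $h_*=\mathrm{lan}_{i_*}x_*$ in the 2-category of categories. This is the formula discussed in [D, 1.2.4].

## 3. The converse

Di Liberti asks whether every topos that is right Kan injective with respect to flat embeddings is a retract of a coherent topos [D, Introduction and Rem. 1.3.7]. The analogue for locales holds [CS], because every locale embeds flatly in the coherent locale given by its frame of ideals. For topoi, we replace ideals by sheaves for finite covers on a sufficiently large site.

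**Proposition 2.** *Every topos $\mathcal E$ has a flat embedding $u\colon\mathcal E\to\widehat{\mathcal E}$ into a coherent topos. It can be chosen so that the identity of $\widehat{\mathcal E}$, with the identity 2-cell, is the right Kan extension of $u$ along $u$.*

*Proof.* **The site.** Fix a generating set $A$ of objects of $\mathcal E$. For an object $c$ and a set $S$ of arrows from objects of $A$ to $c$, put $c_S=\coprod_{s\in S}\mathrm{dom}(s)$.

Let $C\subseteq\mathcal E$ be a small full subcategory that contains $A$ and is closed, up to isomorphism, under finite limits, subobjects and all the operations $c\mapsto c_S$. Applied to a set of objects, these operations produce only a set of isomorphism classes. So we obtain $C$ by iterating them countably many times. It has the following property.

> $(*)$ For every epimorphism $e\colon X\to c$ with $c\in C$, there is an arrow $d\to X$ with $d\in C$ whose composite with $e$ is epic.

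Indeed, let $S$ consist of all arrows from objects of $A$ to $c$ that factor through $e$. This family is jointly epic, because $A$ generates and $e$ is epic. Choosing a factorisation of each member gives the required arrow $c_S\to X$.

Let $J$ be the pretopology of finite families in $C$ that are jointly epic in $\mathcal E$. Then $\widehat{\mathcal E}=\mathrm{Sh}(C,J)$ is coherent.

**The embedding.** The inclusion $C\to\mathcal E$ is lex and sends covering families to jointly epic families. These are the only properties of $N$ needed for the coequaliser in Step 1 and for Step 2. Hence
$$(u_*X)(c)=\mathcal E(c,X)$$
defines a geometric morphism $u\colon\mathcal E\to\widehat{\mathcal E}$. A small generating full subcategory of a topos is dense [SGA4, IV.1.2.1], which says that $u_*$ is fully faithful.

**Flatness.** We first show that $u_*$ preserves finite jointly epic families. Let $(X_k\to X)_k$ be one, possibly empty, and let $f\colon c\to X$ be an element of $(u_*X)(c)$.

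The map $\coprod_k c\times_X X_k\to c$ is epic. By $(*)$, there is an arrow $d\to\coprod_k c\times_XX_k$ with $d\in C$ and $d\to c$ epic. Pulling back the summands gives $d=\coprod_k d_k$. Each $d_k$ is a subobject of $d$, so we may take it in $C$.

Now $(d_k\to c)_k$ belongs to $J$, and the restriction of $f$ to $d_k$ factors through $X_k$. So the family $(u_*X_k\to u_*X)_k$ is locally surjective, hence jointly epic.

Taking families with one member and with none, we see that $u_*$ preserves epimorphisms and the initial object. The subobjects $u_*X$ and $u_*Y$ of $u_*(X+Y)$ are jointly epic, and their intersection is $u_*0=0$. So $u_*$ also preserves binary coproducts, and $u$ is flat.

**The last assertion.** Apply Section 2 with $x=i=u$. We may identify $M$ with the inclusion of $C$, since $Mc$ and $c$ both represent $X\mapsto(u_*X)(c)$. Then $Nc=u_*c=yc$. By the Yoneda lemma, (2) identifies $h_*$ with the identity functor and $\eta$ with the identity of $u_*$. ∎

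**Theorem 3.** *For a topos $\mathcal E$, the following are equivalent.*

1. *$\mathcal E$ is right Kan injective with respect to flat embeddings.*
2. *Every geometric morphism $\mathcal F\to\mathcal E$ extends, up to isomorphism, along every flat embedding $\mathcal F\to\mathcal G$.*
3. *$\mathcal E$ is a retract of a coherent topos $\mathcal D$: there are $s\colon\mathcal E\to\mathcal D$ and $r\colon\mathcal D\to\mathcal E$ with $rs\cong1$.*
4. *$\mathcal E$ is a coadjoint retract of a coherent topos: there are such $s$ and $r$ with $s\dashv r$ and invertible unit.*

*Proof.* The implications 1⇒2 and 4⇒3 are immediate. For 2⇒3, extend $1_{\mathcal E}$ along the embedding $u$ of Proposition 2.

**1⇒4.** This is the usual argument for lax-idempotent monads (compare [DLS]). Let $(r,\varepsilon)$ be the right Kan extension of $1_{\mathcal E}$ along $u$, so that $\varepsilon\colon ru\Rightarrow1$ is invertible. By the last assertion of Proposition 2, there is a 2-cell $\delta\colon ur\Rightarrow1$ with $\delta u=u\varepsilon$. This is one triangle identity for the unit $\varepsilon^{-1}$ and the counit $\delta$.

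For the other, whisker $r\delta\circ\varepsilon^{-1}r\colon r\Rightarrow r$ with $u$. By the interchange law, the result is
$$ru\varepsilon\circ\varepsilon^{-1}ru=\varepsilon^{-1}\circ\varepsilon=1_{ru}.$$
Injectivity of (1) gives $r\delta\circ\varepsilon^{-1}r=1_r$. Hence $u\dashv r$.

**3⇒1.** We use Paré's device of splitting an idempotent [M, IV.1, Exercise 4]. Fix an isomorphism $\theta\colon rs\Rightarrow1$, a flat embedding $i\colon\mathcal F\to\mathcal G$ and a morphism $x\colon\mathcal F\to\mathcal E$. By Theorem 1, $sx$ has a right Kan extension $(k,\kappa)$ along $i$, with $\kappa$ invertible.

Put $h'=rk$ and $\varepsilon'=\theta x\circ r\kappa$. Then $\varepsilon'\colon h'i\Rightarrow x$ is invertible. Consider
$$\Phi\colon\mathrm{Hom}(t,h')\to\mathrm{Hom}(ti,x),\qquad\Phi(\alpha)=\varepsilon'\circ\alpha i.$$
Given $\beta\colon ti\Rightarrow x$, let $\bar\beta\colon st\Rightarrow k$ be the unique 2-cell with $\kappa\circ\bar\beta i=s\beta$. Put $\Psi(\beta)=r\bar\beta\circ(\theta t)^{-1}$. Both $\Phi$ and $\Psi$ are natural in $t$, and
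$$\Phi\Psi(\beta)=\theta x\circ rs\beta\circ(\theta ti)^{-1}=\beta.$$
By the Yoneda lemma, $\Psi\Phi$ is composition with the idempotent $e=\Psi\Phi(1_{h'})$.

Idempotents split in $\mathsf{Topoi}(\mathcal G,\mathcal E)$, because a retract of a lex cocontinuous functor is lex and cocontinuous. Write $e=\sigma\circ\pi$, with $\sigma\colon h\Rightarrow h'$ and $\pi\circ\sigma=1_h$. Composition with $\sigma$ identifies $\mathrm{Hom}(t,h)$ with the image of $\Psi$, and $\Phi$ maps that image bijectively onto $\mathrm{Hom}(ti,x)$. So (1) is bijective for $\varepsilon=\varepsilon'\circ\sigma i$.

Finally, $\Phi(e)=\Phi(1_{h'})$ and $\varepsilon'$ is invertible, so $ei=1$. Thus $\sigma i$ has inverse $\pi i$, and $\varepsilon$ is invertible. ∎

Theorem 3 answers Di Liberti's question affirmatively.

Di Liberti and Ye conjecture that the topoi with pointwise right Kan extensions along all flat morphisms are the coadjoint retracts of coherent topoi [DY, Introduction]. This is left open in [DTY, §1]. They show that pointwise Kan extensions along embeddings have invertible counit [DY, §2], so every such topos satisfies condition 1. By Theorem 3 it is a coadjoint retract of a coherent topos, as they conjectured.
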